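\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ipg}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\op}{^\mathrm{o}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
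\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\emergencystretch 3em

\title{Linear Reedy categories, induction and cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dalezios and \v{S}\v{t}ov\'i\v{c}ek that
cotorsion pairs, along with their completeness and heredity, lift from a bicomplete
linear abelian category to functors indexed by a linear Reedy category. The proof
rests on one formula for induction from the inverse subcategory. We also recover
the Reedy abelian model structure and the quasi-heredity of Reedy algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A Reedy category $\C$ is assembled from a subcategory $\C^+$ whose morphisms raise
a degree and a subcategory $\C^-$ whose morphisms lower it. By a theorem of Kan,
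model structures pass to diagrams of such a shape \cite[Ch.~15]{Hir}. Dalezios and
\v{S}\v{t}ov\'i\v{c}ek \cite{DS} studied Reedy categories which are linear over a
field $k$. Their main result \cite[Thm.~6.2]{DS} starts from a cotorsion pair
$(\A,\B)$ in a bicomplete $k$--linear abelian category $\M$, with $\A$ generating
and $\B$ cogenerating. It states that the classes $\Phi(\A)$ and $\Psi(\B)$, defined
by latching and matching morphisms, form a cotorsion pair in $\M^\C$, and that this
pair is complete, or hereditary, whenever $(\A,\B)$ is. Neither products nor
coproducts in $\M$ are assumed to be exact.

The purpose of this paper is to give a simpler proof under the same hypotheses. Our
tool is the left adjoint $\Ind\colon\M^{\C^-}\to\M^\C$ of restriction. An induced
functor is free over $\C^+$:
\[
(\Ind V)|_{\C^+}\cong\bigoplus_{e}\C^+(e,-)\otimes V(e).
\]
Hence $\Ind V\in\Phi(\A)$ as soon as $V$ takes values in $\A$. This supply of
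objects does most of the work. Testing against it gives
$\Phi(\A)^\perp\subseteq\Psi(\B)$ and heredity. For completeness, we correct the
matching morphisms of a given functor in one degree over $\C^-$, where the
correction can simply be written down, and carry it to $\C$ by inducing and pushing
out. The only other ingredient is the classical lifting argument for Reedy
diagrams. We obtain the following:
\begin{itemize}
\item[-] Theorem~\ref{thm:main}: the lifting theorem \cite[Thm.~6.2]{DS}. Its proof
occupies Section~\ref{sec:lifting} and uses only
Lemmas~\ref{lem:cotorsion} and~\ref{lem:Ind}.
\item[-] Theorem~\ref{thm:model}: the lifting of abelian model structures
\cite[Thm.~7.2]{DS}, with or without heredity.
\item[-] Theorems~\ref{thm:hw} and~\ref{thm:qh}: the highest weight structure on
left $\C$--modules, and the fact that Reedy algebras are quasi-hereditary with an
exact Borel subalgebra \cite[Thm.~4.22]{DS}.
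\end{itemize}

\smallskip

Section~\ref{sec:prelim} fixes notation and collects general facts on cotorsion
pairs. The formula for induction is established in Section~\ref{sec:Reedy}.
Section~\ref{sec:QH} applies it to vector spaces and is not needed later. The main
theorem is proved in Section~\ref{sec:lifting}, and model structures are treated in
Section~\ref{sec:model}.

\smallskip

\textbf{Relations to the existing literature.}
The results are due to \cite{DS}; the case of rooted quivers goes back to
\cite{HJ,Oda,DLLX}. The proof in \cite{DS} extends functors one degree at a time by
means of skeleta and coskeleta, following \cite{RV}. It needs a cofinality theorem,
filtrations by standard functors and their Tor--orthogonality, and Eklof lemmas for
derived weighted limits and colimits
\cite[Prop.~5.4, Thms.~4.5, 4.7, 5.6, 5.9, Lemmas~6.5, 6.7]{DS}. Di, Li and Liang
\cite{DLL} lift complete cotorsion pairs for a wider class of index categories and
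for functors with values in modules. They show that restriction to lower degrees is
a Grothendieck bifibration and glue weak factorisation systems along it; compare
also the bigluing of Shulman \cite{Shu}. None of this machinery is used below.

The formula for $\Ind$ is not new. For vector spaces it appears in the proof of
\cite[Thm.~4.3]{DS} and reflects Koenig's theory of exact Borel subalgebras
\cite{Koe}. For non-linear Reedy categories it is \cite[Cor.~7.3.2]{HKRS}. Our
contribution is to base the lifting theorem on it. Proposition~\ref{prop:ext} adapts
the usual lifting argument from \cite[Ch.~15]{Hir}. Building approximations by
successive pushouts is an idea familiar from Ringel's universal extensions
\cite{Rin}, from Eklof and Trlifaj \cite{ET}, and from the cell complexes of
\cite{RV}. Section~\ref{sec:QH} is a streamlining of arguments in \cite[\S4]{DS};
proofs of quasi-heredity through heredity chains can be found in \cite{CDK}.

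\section{Preliminaries}
\label{sec:prelim}

The following notation is in force throughout:
\begin{itemize}
\item $k$ is a field and $\K$ denotes the category of $k$--vector spaces.
\item $\M$ is a complete and cocomplete $k$--linear abelian category.
\item For a small $k$--linear category $\D$, we write $\M^\D$ for the abelian
category of $k$--linear functors $\D\to\M$. Its limits and colimits are computed
pointwise.
\end{itemize}

\begin{ipg}\textbf{(Weighted limits and colimits)}
\label{subsec:weighted}
For a vector space $N$ and $T\in\M$, the object $N\otimes T$ is a coproduct of
$\dim N$ copies of $T$. Given $U\in\K^\D$, the pointwise tensor product
$U\otimes-\colon\M\to\M^\D$ has a right adjoint, the limit weighted by $U$:
\begin{equation}
\label{eq:hom}
\M(T,\hom_\D(U,Y))\cong\M^\D(U\otimes T,Y).
\end{equation}
Thus $\hom_\D(U,Y)$ is left exact in $Y$, turns cokernels in $U$ into kernels, and
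satisfies $\hom_\D(\D(c,-),Y)\cong Y(c)$. Dually, for $U'\in\K^{\D\op}$ and
$X\in\M^\D$ there is the weighted colimit $U'\otimes_\D X\in\M$. It preserves
colimits in each variable, and the Yoneda lemma gives
\begin{equation}
\label{eq:Yoneda}
\D(-,c)\otimes_\D X\cong X(c),\qquad
U'\otimes_\D(\D(c,-)\otimes T)\cong U'(c)\otimes T.
\end{equation}
See \cite[Ch.~3 and~4]{Kel} for these notions and for Kan extensions.
\end{ipg}

\begin{ipg}\textbf{(Cotorsion pairs)}
\label{subsec:cotorsion}
Let $\X$ be a class of objects in an abelian category. We write $\X^\perp$ and
${}^\perp\X$ for its orthogonals with respect to the Yoneda $\Ext^1$. The class is
\emph{generating} (resp., \emph{cogenerating}) if every object is a quotient (resp.,
a subobject) of one of its members. An \emph{$\X$--monomorphism} is a monomorphism
with cokernel in $\X$, and an \emph{$\X$--epimorphism} is an epimorphism with kernel
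in $\X$. Directly from the definition of $\Ext^1$,
\begin{equation}
\label{eq:test}
N\in\X^\perp\iff
\Hom(j,N)\text{ is surjective for every $\X$--monomorphism }j.
\end{equation}

A \emph{cotorsion pair} $(\X,\Y)$ is one with $\X^\perp=\Y$ and $\X={}^\perp\Y$. It
is \emph{complete} if every object admits an $\X$--monomorphism into an object of
$\Y$ and a $\Y$--epimorphism from an object of $\X$. It is \emph{hereditary} if
$\Ext^n(\X,\Y)=0$ for all $n\geqslant1$.
\end{ipg}

The next facts are standard \cite{Hov,Sto}. We include the proofs to show that they
require no exactness of colimits.

\begin{lemma}
\label{lem:cotorsion}
Let $(\X,\Y)$ be a cotorsion pair in a cocomplete abelian category, with $\Y$
cogenerating.
\begin{itemize}
\item[(i)] The $\X$--monomorphisms are exactly the morphisms having the left lifting
property with respect to all $\Y$--epimorphisms. In particular, they are closed
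under coproducts and transfinite compositions, and $\X$ is closed under coproducts.
\item[(ii)] If the pair is complete, every morphism factors as an
$\X$--monomorphism followed by a $\Y$--epimorphism.
\item[(iii)] The pair is hereditary if and only if $\Y$ is closed under cokernels of
monomorphisms.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a lifting problem for an $\X$--monomorphism $j\colon K\to L$ against a
$\Y$--epimorphism $r$. After a pullback, we have $r\colon E\to L$ and
$u\colon K\to E$ with $ru=j$, and we seek a section of $r$ extending $u$. The
$\Y$--epimorphism $E/K\to L/K$ splits, and its section induces the required one
because $E=L\times_{L/K}E/K$.

Conversely, let $j\colon K\to L$ have the lifting property. An embedding of $K$ into
an object of $\Y$ extends along $j$, so $j$ is a monomorphism. Its pushout
$0\to\coker j$ inherits the lifting property, whence $\coker j\in{}^\perp\Y$. The
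closure properties hold for any class defined by left lifting properties.

(ii) Given $K\to N$, choose an epimorphism $X\to N$ with $X\in\X$. Let $Z$ be the
kernel of $K\oplus X\to N$ and choose an $\X$--monomorphism $Z\to Y$ with $Y\in\Y$.
Pushing out gives an exact sequence $0\to Y\to T\to N\to0$, and
$K\to K\oplus X\to T$ is a composite of $\X$--monomorphisms.

(iii) Necessity follows from the long exact sequence. For sufficiency, let $X\in\X$,
$Y\in\Y$ and $n\geqslant2$. Represent a class in $\Ext^n(X,Y)$ by an exact sequence
$0\to Y\to E\to\cdots$ and embed $E$ into some $Y'\in\Y$. The class then comes from
$\Ext^{n-1}(X,Y'/Y)$, which vanishes by induction on $n$.
\end{proof}

\section{Linear Reedy categories and induction}
\label{sec:Reedy}

\begin{definition}[{\cite[Def.~3.6]{DS}}]
A small $k$--linear category $\C$ is \emph{linear Reedy} if it comes with a function
$\deg\colon\Obj(\C)\to\lambda$ to an ordinal and with $k$--linear subcategories
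$\C^+$ and $\C^-$, each containing all objects, such that:
\begin{itemize}
\item[-] $\C^+(c,c)=\C^-(c,c)=k\cdot\id_c\cong k$ for every $c$.
\item[-] Non-zero morphisms between distinct objects strictly raise the degree in
$\C^+$ and strictly lower it in $\C^-$.
\item[-] For all $c$ and $d$, composition is an isomorphism
\begin{equation}
\label{eq:Reedy}
\bigoplus_{e}\C^+(e,d)\otimes\C^-(c,e)\xrightarrow{\ \cong\ }\C(c,d).
\end{equation}
\end{itemize}
\end{definition}

From now on $\C$ is such a category. Only objects $e$ of degree at most
$\min(\deg c,\deg d)$ contribute to \eqref{eq:Reedy}. So the full subcategory
$\C_{<\alpha}$ of objects of degree $<\alpha$ is again linear Reedy. We use the same
symbol for a functor on $\C$ and for its restrictions.

\begin{ipg}\textbf{(Latching and matching)}
\label{subsec:latching}
Let $R_c\subseteq\C^-(c,-)$ and $R^c\subseteq\C^+(-,c)$ be the subfunctors obtained
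by replacing the value at $c$ with zero, and put $S_c:=\C^-(c,-)/R_c$. For
$X\in\M^\C$, these inclusions induce the \emph{latching} and \emph{matching}
morphisms
\[
L_cX:=R^c\otimes_{\C^+}X\xrightarrow{\ l_c^X\ }X(c)
\xrightarrow{\ m_c^X\ }\hom_{\C^-}(R_c,X)=:M_cX.
\]
Note that $\ker m_c^X\cong\hom_{\C^-}(S_c,X)$, and that $m_c^X$ is defined for any
$X\in\M^{\C^-}$.

By \eqref{eq:hom}, a morphism $t\colon T\to M_cX$ is a family of \emph{components}
$t_g\colon T\to X(e)$, indexed by the $g\in\C^-(c,e)$ with $\deg e<\deg c$, which is
linear in $g$ and satisfies $t_{hg}=X(h)t_g$ for $h$ in $\C^-$. The components of
$m_c^X$ are the morphisms $X(g)$. Dually, a morphism out of $L_cX$ has components
indexed by the $f\in\C^+(d,c)$ with $\deg d<\deg c$, and those of $l_c^X$ are the
$X(f)$. In particular, with $\alpha=\deg c$, the objects $L_cX$ and $M_cX$ can be
computed over $\C^+_{<\alpha}$ and $\C^-_{<\alpha}$ respectively, which is how they
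are defined in \cite[Def.~5.5]{DS}.
\end{ipg}

\begin{ipg}\textbf{(Duality)}
\label{subsec:duality}
The category $\C\op$ is linear Reedy with $(\C\op)^\pm=(\C^\mp)\op$, and
$(\M^\C)\op=(\M\op)^{\C\op}$. This identification interchanges latching and matching
morphisms. A cotorsion pair $(\A,\B)$ in $\M$ becomes the cotorsion pair $(\B,\A)$
in $\M\op$.
\end{ipg}

Restriction $\M^\C\to\M^{\C^-}$ has a left adjoint $\Ind$, the left Kan extension. It
is given by $(\Ind V)(d)=\C(-,d)\otimes_{\C^-}V$, and the unit $V\to\Ind V$ comes
from the inclusions $\C^-(-,d)\subseteq\C(-,d)$.

\begin{lemma}
\label{lem:Ind}
There is an isomorphism of functors on $\C^+$, natural in $V\in\M^{\C^-}$,
\begin{equation}
\label{eq:Ind}
\Ind V\cong\bigoplus_e\C^+(e,-)\otimes V(e).
\end{equation}
At an object $c$, the unit is the inclusion of the summand $e=c$, and the latching
morphism is the inclusion of the sum of all other summands. In particular,
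$l_c^{\Ind V}$ is a split monomorphism with cokernel $V(c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Reedy} we have $\C(-,d)\cong\bigoplus_e\C^+(e,d)\otimes\C^-(-,e)$ as
functors on $(\C^-)\op$, naturally in $d\in\C^+$, and $\C^-(-,d)$ is the summand
$e=d$. Apply $-\otimes_{\C^-}V$ and use \eqref{eq:Yoneda} to get \eqref{eq:Ind} and
the description of the unit. By \eqref{eq:Yoneda} again, the latching morphism is
\[
\bigoplus_eR^c(e)\otimes V(e)\longrightarrow\bigoplus_e\C^+(e,c)\otimes V(e).
\qedhere
\]
\end{proof}

\section{Standard functors and quasi-hereditary algebras}
\label{sec:QH}

In this section $\M=\K$, so that $\Ind$ is exact by \eqref{eq:Ind}. The
\emph{standard functor} at $c$ is $\Delta_c:=\Ind S_c$; it satisfies
$\Delta_c(d)\cong\C^+(c,d)$. For $N\in\K^\C$, let $I_\alpha N$ be the subfunctor
generated by the values of $N$ in degrees $<\alpha$. This defines a continuous
filtration of $N$ which is compatible with direct sums.

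\begin{theorem}
\label{thm:hw}
The following hold for every object $c$ of $\C$:
\begin{itemize}
\item[(i)] The functor $\Delta_c$ has a unique simple quotient $D_c$, and
$c\mapsto D_c$ is a bijection from $\Obj(\C)$ to the isomorphism classes of simple
objects of $\K^\C$. The simple subquotients of $\ker(\Delta_c\to D_c)$ are of the
form $D_d$ with $\deg d>\deg c$.
\item[(ii)] For $P=\C(c,-)$ we have
$I_{\alpha+1}P/I_\alpha P\cong\bigoplus_{\deg e=\alpha}\C^-(c,e)\otimes\Delta_e$. In
particular, $P/I_{\deg c}P\cong\Delta_c$.
\item[(iii)] If $\deg d\geqslant\deg c$, then $\Ext^n(\Delta_c,\Delta_d)$ is $k$ for
$n=0$ and $d=c$, and vanishes otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Being a quotient of $\Ind\C^-(c,-)=\C(c,-)$, the functor $\Delta_c$ is generated
by $\Delta_c(c)\cong k$. So a subfunctor is proper if and only if it vanishes at
$c$, and the sum $N$ of all these is the unique maximal one. Now $N$ vanishes in
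degrees $\leqslant\deg c$, while $c$ is the only object of least degree at which
$D_c=\Delta_c/N$ is non-zero. It remains to see that each simple functor $D$ is some
$D_c$. Take $c$ of least degree with $D(c)\neq0$. Then $M_cD=0$, so
$\Hom(\Delta_c,D)\cong\ker m_c^D=D(c)\neq0$.

(ii) Let $U_\alpha\subseteq\C^-(c,-)$ be the subfunctor consisting of the values in
degrees $<\alpha$. By \eqref{eq:Ind}, $\Ind U_\alpha\subseteq P$ agrees with $P$ in
those degrees and is generated in them, so it equals $I_\alpha P$. Apply $\Ind$ to
$U_{\alpha+1}/U_\alpha\cong\bigoplus_{\deg e=\alpha}\C^-(c,e)\otimes S_e$.

(iii) As $R_c$ vanishes in degrees $\geqslant\deg c$, it has a resolution by sums of
functors $\C^-(e,-)$ with $\deg e<\deg c$. Inducing, we get a projective resolution
of $\Delta_c$ which starts with $\C(c,-)$ and continues with sums of such $\C(e,-)$.
Applying $\Hom(-,\Delta_d)$ leaves only the initial term $\C^+(d,c)$.
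\end{proof}

By (ii), our standard functors are those of \cite[Def.~4.2]{DS}. A \emph{Reedy
algebra} \cite[Def.~4.17]{DS} is the algebra $\Lambda=\bigoplus_{c,d}\C(c,d)$ of a
linear Reedy category with finitely many objects, finite dimensional morphism spaces
and degrees in $\mathbb N$. Left $\Lambda$--modules are then the objects of $\K^\C$.
The subcategory $\C^-$ gives a subalgebra $\Lambda^-$, and
$\Ind=\Lambda\otimes_{\Lambda^-}-$.

Let a finite dimensional algebra have simple modules $D_c$, indexed by a poset, with
projective covers $P_c$. Its \emph{standard module} $\Delta(c)$ is the largest
quotient of $P_c$ whose composition factors $D_d$ all have $d\unlhd c$. The algebra
is \emph{quasi-hereditary} if each $D_c$ occurs just once in $\Delta(c)$ and each
$\ker(P_c\to\Delta(c))$ is filtered by modules $\Delta(e)$ with $e\rhd c$. An
\emph{exact Borel subalgebra} is a subalgebra which is quasi-hereditary for the same
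poset with simple standard modules, and for which induction is exact and sends the
simple module indexed by $c$ to $\Delta(c)$.

\begin{theorem}
\label{thm:qh}
Let $\Lambda$ be a Reedy algebra and declare $d\lhd c$ if $\deg d>\deg c$. Then
$\Lambda$ is quasi-hereditary with standard modules $\Delta_c$, and $\Lambda^-$ is an
exact Borel subalgebra.
\end{theorem}

\begin{proof}
The projective cover $P_c$ of $D_c$ is a summand of $\C(c,-)$, and the $\Delta_e$
are indecomposable by Theorem~\ref{thm:hw}(i). By Theorem~\ref{thm:hw}(ii) and the
Krull--Schmidt theorem, $I_{\alpha+1}P_c/I_\alpha P_c$ is a sum of modules $\Delta_e$
with $\deg e=\alpha$. Put $K=I_{\deg c}P_c$. The module $P_c/K$ is a summand of
$\Delta_c$ and maps onto $D_c$, so $P_c/K\cong\Delta_c$.

Since $K$ is filtered by modules $\Delta_e$ with $e\rhd c$, each non-zero quotient of
$K$ has a composition factor $D_e$ with $e\rhd c$. On the other hand, the factors of
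$\Delta_c$ are $D_c$, once, and modules $D_d$ with $d\lhd c$. Hence
$\Delta(c)\cong\Delta_c$, and $\Lambda$ is quasi-hereditary.

The category $\C^-$ is itself linear Reedy, with only scalars in its direct part, and
its standard functors are the simple functors $S_c$. So $\Lambda^-$ is
quasi-hereditary by the above. Finally, $\Ind$ is exact and $\Ind S_c=\Delta_c$.
\end{proof}

\section{Lifting cotorsion pairs}
\label{sec:lifting}

We return to an arbitrary $\M$ as in Section~\ref{sec:prelim}.

\begin{definition}[{\cite[Def.~6.1]{DS}}]
For classes $\A$ and $\B$ of objects of $\M$, put
\begin{align*}
\Phi(\A)&:=\{X\in\M^\C\mid l_c^X\text{ is an $\A$--monomorphism for all }c\},\\
\Psi(\B)&:=\{Y\in\M^\C\mid m_c^Y\text{ is a $\B$--epimorphism for all }c\}.
\end{align*}
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose that $(\A,\B)$ is a cotorsion pair in $\M$, where $\A$ is generating and $\B$
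is cogenerating.
\begin{enumerate}
\item $(\Phi(\A),\Psi(\B))$ is a cotorsion pair in $\M^\C$, the class $\Phi(\A)$ is
generating, and the class $\Psi(\B)$ is cogenerating.
\item This pair is complete if $(\A,\B)$ is complete.
\item This pair is hereditary if $(\A,\B)$ is hereditary.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DS} the two classes are also described through standard functors. We do not
need this, but it is quickly recovered. Adjunction gives
$\hom_\C(\Ind U,Y)\cong\hom_{\C^-}(U,Y)$ for $U\in\K^{\C^-}$. Applying
$\hom_\C(-,Y)$ to $0\to\Ind R_c\to\C(c,-)\to\Delta_c\to0$ therefore identifies
$\ker m_c^Y$ with $\hom_\C(\Delta_c,Y)$, and $\coker m_c^Y$ with the derived functor
$\ext^1_\C(\Delta_c,Y)$. The latching morphisms are dual.
\end{remark}

For the rest of the section we fix $(\A,\B)$ as in the theorem. Its hypotheses are
self-dual in the sense of \S\ref{subsec:duality}.

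\subsection{Orthogonality}

We say that a morphism in $\M^{\C^-}$ is a \emph{pointwise $\A$--monomorphism} if its
value at each object is an $\A$--monomorphism.

\begin{lemma}
\label{lem:key}
If $V\in\M^{\C^-}$ takes values in $\A$, then $\Ind V\in\Phi(\A)$. If $i$ is a
pointwise $\A$--monomorphism, then $\Ind i$ is a $\Phi(\A)$--monomorphism.
\end{lemma}

\begin{proof}
The first claim is immediate from Lemma~\ref{lem:Ind}. By \eqref{eq:Ind}, each value
of $\Ind i$ is a coproduct of values of $i$, hence a monomorphism by
Lemma~\ref{lem:cotorsion}(i). The cokernel of $\Ind i$ is $\Ind(\coker i)$.
\end{proof}

\begin{proposition}
\label{prop:perp}
If $Y\in\Phi(\A)^\perp$, then $Y\in\Psi(\B)$, and $\hom_{\C^-}(U,Y)\in\B$ for every
$U\in\K^{\C^-}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, \eqref{eq:test} and adjunction, $\M^{\C^-}(i,Y)$ is
surjective for each pointwise $\A$--monomorphism $i$. We make two choices of $i$ and
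translate by \eqref{eq:hom}.

First take $i=U\otimes j$, where $j$ is any $\A$--monomorphism; this is allowed by
Lemma~\ref{lem:cotorsion}(i). Then $\M(j,\hom_{\C^-}(U,Y))$ is surjective, so
$\hom_{\C^-}(U,Y)\in\B$ by \eqref{eq:test}. For $U=S_c$ this reads
$\ker m_c^Y\in\B$.

Next take $i\colon R_c\otimes A\to\C^-(c,-)\otimes A$ with $A\in\A$. Its value is
$0\to A$ at $c$ and an isomorphism elsewhere. We find that every morphism
$A\to M_cY$ factors through $m_c^Y$. Since $\A$ is generating, $m_c^Y$ is an
epimorphism.
\end{proof}

\begin{proposition}
\label{prop:ext}
Every exact sequence $0\to Y\to E\xrightarrow{p}X\to0$ in $\M^\C$ with
$X\in\Phi(\A)$ and $Y\in\Psi(\B)$ splits.
\end{proposition}

\begin{proof}
We choose sections $s_c$ of $p_c$ by transfinite induction on the degree, so that
they commute with the morphisms of $\C^+$ and of $\C^-$. Suppose this is done in
degrees $<\alpha$. By \eqref{eq:Reedy}, the family $s$ is then natural on all of
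$\C_{<\alpha}$.

Let $\deg c=\alpha$, put $Q=X(c)\times_{M_cX}M_cE$ and let
$q=(p_c,m_c^E)\colon E(c)\to Q$. As $M_c$ is left exact, the projection $Q\to X(c)$
has kernel $M_cY$. So $q$ is a morphism between two extensions of $X(c)$ which
restricts to $m_c^Y$ on the kernels. By the Snake Lemma, $q$ is a
$\B$--epimorphism. Consider the square
\[
\xymatrix@C=6pc{
L_cX\ar[r]^-{l_c^E\circ L_cs}\ar[d]_-{l_c^X} & E(c)\ar[d]^-{q}\\
X(c)\ar[r]_-{(\id,\ M_cs\circ m_c^X)}\ar@{-->}[ur]^-{s_c} & Q.
}
\]
In terms of components $f\in\C^+(d,c)$ and $g\in\C^-(c,e)$, with $d$ and $e$ of
degree $<\alpha$, its commutativity amounts to
\[
p_cE(f)s_d=X(f)\qquad\text{and}\qquad E(gf)s_d=s_eX(gf).
\]
The first equation is clear, and the second holds because $gf$ lies in
$\C_{<\alpha}$. Lemma~\ref{lem:cotorsion}(i) provides a diagonal $s_c$. The two
triangles say that $p_cs_c=\id$, $s_cX(f)=E(f)s_d$ and $E(g)s_c=s_eX(g)$ for all such
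$f$ and $g$. Morphisms of $\C^\pm$ between objects of degree $\alpha$ are scalars or
zero, so the inductive step is complete. By \eqref{eq:Reedy}, the resulting family
$s$ is a section of $p$ in $\M^\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
The two propositions give $\Phi(\A)^\perp=\Psi(\B)$, and duality gives
$\Phi(\A)={}^\perp\Psi(\B)$. For $X\in\M^\C$, choose epimorphisms $A_c\to X(c)$ with
$A_c\in\A$. The functor $V=\bigoplus_c\C^-(c,-)\otimes A_c$ takes values in $\A$ and
maps onto $X$. Hence so does $\Ind V\in\Phi(\A)$ map onto $X$, and $\Phi(\A)$ is
generating. Dually, $\Psi(\B)$ is cogenerating.

Now let $(\A,\B)$ be hereditary and let $0\to Y\to Y'\to Y''\to0$ be exact with
$Y,Y'\in\Psi(\B)$. For $A\in\A$ we have
\[
\M(A,M_c(-))\cong\M^\C(\Ind(R_c\otimes A),-),
\qquad\text{where }\Ind(R_c\otimes A)\in\Phi(\A).
\]
By (1), this functor is exact on our sequence. Since $\A$ is generating,
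$0\to M_cY\to M_cY'\to M_cY''\to0$ is exact. The Snake Lemma shows that $m_c^{Y''}$
is an epimorphism and that $\ker m_c^{Y''}\cong\ker m_c^{Y'}/\ker m_c^Y$. Applying
Lemma~\ref{lem:cotorsion}(iii) in $\M$ we get $Y''\in\Psi(\B)$, and applying it in
$\M^\C$ we get (3).
\end{proof}

\subsection{Approximations by pushouts}

Assume now that $(\A,\B)$ is complete. A single pushout corrects all matching
morphisms of a given degree and leaves the lower degrees unchanged.

\begin{lemma}
\label{lem:step}
For every $Y\in\M^\C$ and $\alpha<\lambda$ there is a $\Phi(\A)$--monomorphism
$Y\to Y'$, invertible in degrees $<\alpha$, such that $m_c^{Y'}$ is a
$\B$--epimorphism whenever $\deg c=\alpha$.
\end{lemma}

\begin{proof}
For $c$ of degree $\alpha$, use Lemma~\ref{lem:cotorsion}(ii) to factor $m_c^Y$ as
\[
Y(c)\xrightarrow{\ i_c\ }W(c)\xrightarrow{\ p_c\ }M_cY,
\]
with $i_c$ an $\A$--monomorphism and $p_c$ a $\B$--epimorphism. For all other $c$,
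put $W(c)=Y(c)$ and $i_c=\id$. For $g\in\C^-(c,e)$ with $\deg e<\deg c$, define
\[
W(g)=
\begin{cases}
(p_c)_g & \text{if }\deg c=\alpha,\\
i_eY(g) & \text{otherwise.}
\end{cases}
\]
In both cases $W(g)i_c=i_eY(g)$. For a further degree-lowering morphism $h$ of
$\C^-$ we have $W(h)W(g)=W(hg)$: in the first case by the relation between the
components of $p_c$, and in the second by the identity just noted, applied to $h$.
Thus $W$ is a functor on $\C^-$ with $m_c^W=p_c$ in degree $\alpha$, and
$i\colon Y\to W$ is a pointwise $\A$--monomorphism. Its cokernel $V$ is concentrated
in degree $\alpha$.

Let $Y\to Y'$ be the pushout of $\Ind i$ along the counit $\Ind Y\to Y$. By
Lemma~\ref{lem:key}, it is a monomorphism with cokernel $\Ind V\in\Phi(\A)$. The
composite $W\to\Ind W\to Y'$ fits into a commutative diagram in $\M^{\C^-}$ with
exact rows,
\[
\xymatrix{
0\ar[r] & Y\ar[r]^-{i}\ar@{=}[d] & W\ar[r]\ar[d] & V\ar[r]\ar[d]^-{\text{unit}} & 0\\
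0\ar[r] & Y\ar[r] & Y'\ar[r] & \Ind V\ar[r] & 0.
}
\]
Since $V$ is concentrated in degree $\alpha$, Lemma~\ref{lem:Ind} shows that the
unit is invertible in degrees $\leqslant\alpha$. Hence so is $W\to Y'$. It follows
that $Y\to Y'$ is invertible in degrees $<\alpha$ and that $m_c^{Y'}\cong p_c$ in
degree $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Given $X\in\M^\C$, put $Y_0=X$. Let $Y_\alpha\to Y_{\alpha+1}$ be given by
Lemma~\ref{lem:step} for the degree $\alpha$, and put
$Y_\beta=\colim_{\alpha<\beta}Y_\alpha$ for limit ordinals $\beta\leqslant\lambda$.
By part (1), Lemma~\ref{lem:cotorsion}(i) applies to $(\Phi(\A),\Psi(\B))$, so the
transfinite composition $X\to Y_\lambda$ is a $\Phi(\A)$--monomorphism.

In degrees $\leqslant\alpha$ the chain consists of isomorphisms from $Y_{\alpha+1}$
onwards. So in degree $\alpha$ the matching morphisms of $Y_\lambda$ are those of
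$Y_{\alpha+1}$, which are $\B$--epimorphisms. Hence $Y_\lambda\in\Psi(\B)$. Duality
yields a $\Psi(\B)$--epimorphism onto $X$ from an object of $\Phi(\A)$.
\end{proof}

\section{The lifted abelian model structure}
\label{sec:model}

A \emph{Hovey triple} $(\A,\W,\B)$ consists of three classes such that
$(\A\cap\W,\B)$ and $(\A,\W\cap\B)$ are complete cotorsion pairs and $\W$ is thick.
The latter means that $\W$ is closed under summands and has the two-out-of-three
property for short exact sequences. The triple is \emph{hereditary} if both pairs
are. By \cite[Thm.~2.2]{Hov}, Hovey triples in a bicomplete abelian category
correspond to abelian model structures, with $\A$, $\W$ and $\B$ the cofibrant,
trivial and fibrant objects. We write $\W^\C$ for the class of functors with values
in $\W$.

\begin{theorem}
\label{thm:model}
If $(\A,\W,\B)$ is a Hovey triple in $\M$, then $(\Phi(\A),\W^\C,\Psi(\B))$ is a
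Hovey triple in $\M^\C$. It is hereditary if the given one is.
\end{theorem}

\begin{proof}
Clearly $\W^\C$ is thick. By Theorem~\ref{thm:main} and duality, it suffices to prove
that $\Psi(\W\cap\B)=\W^\C\cap\Psi(\B)$.

Let $Y\in\Psi(\B)$ and $\deg c=\alpha$, and suppose that $\ker m_d^Y\in\W$ for all
$d$ of degree $<\alpha$. Then the restriction of $Y$ to $\C_{<\alpha}$ lies in
$\Psi(\W\cap\B)$. Propositions~\ref{prop:ext} and~\ref{prop:perp}, applied to
$\C_{<\alpha}$ and the pair $(\A,\W\cap\B)$, give
$M_cY\cong\hom_{\C^-_{<\alpha}}(R_c,Y)\in\W$. From the exact sequence
\[
0\to\ker m_c^Y\to Y(c)\to M_cY\to0
\]
we see that $Y(c)\in\W$ if and only if $\ker m_c^Y\in\W$. This gives the inclusion
$\subseteq$ at once, and the inclusion $\supseteq$ by induction on the degree.
\end{proof}

\end{document}
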